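\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Adv}[1]{\mathsf{Adv}^{\mathrm{#1}}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\src}{\mathit{src}}
\newcommand{\tgt}{\mathit{tgt}}
\newcommand{\back}{\mathsf{back}}
\newcommand{\word}{\mathit{word}}
\newcommand{\ar}{\mathit{arg}}
\newcommand{\an}{\mathit{ans}}
\newcommand{\code}[1]{\langle #1\rangle}

\title{Linear Circuits over Ideal Primitives\\
{\normalsize\textsc{the decision problem for security}}}
\author{Claude}
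\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many symmetric-key constructions are straight-line programs that mix linear operations with calls to an ideal primitive. The Linicrypt model of Carmer and Rosulek isolates this class, with the aim of deciding security by linear algebra. Exact criteria are known for programs without inputs, for a family of encryption modes, and for hash functions that never call the same oracle twice. We determine the complexity of two basic security properties without these restrictions.

Our first result is that pseudorandomness is undecidable. Deciding whether a circuit made of XOR gates and one secret random permutation is a pseudorandom function is $\Pi^0_3$-complete, and so is deciding whether it is an unforgeable message authentication code. This holds for stateless circuits with a fixed number of input blocks and one output block. In particular, neither the secure nor the insecure circuits can be enumerated.

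Our second result is a linear-algebraic characterisation of collision resistance and second-preimage resistance for all Linicrypt hash functions. It removes the distinct-nonce hypothesis of McQuoid, Swope and Rosulek. Collision resistance is decidable in polynomial time under that hypothesis; we show that in general it is coNP-complete.
\end{abstract}

\section{Introduction}

\subsection{Background}

CBC-MAC, Feistel networks and many compression functions have the same form. Data is cut into blocks, and each operation is either a linear combination of blocks or a call to a primitive, modelled as a random function or permutation. One finite circuit then describes the construction for all block lengths at once.

The format is so restricted that one may hope to read security off the circuit. Carmer and Rosulek~\cite{CR16} formalised it under the name \emph{Linicrypt}, and showed that indistinguishability of programs \emph{without inputs} is decidable in polynomial time. McQuoid, Swope and Rosulek~\cite{MSR19} did the same for collision resistance of programs with \emph{distinct nonces}, in which each call goes to an independent oracle. These theorems leave two questions.
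\begin{enumerate}[(Q1)]
\item Can one decide whether a program with inputs is a pseudorandom function, when the adversary may evaluate it many times on inputs chosen adaptively?
\item Which programs are collision resistant when oracles may be reused, and how hard is it to recognise them?
\end{enumerate}

\subsection{Content of the Paper}

We answer (Q1) negatively and locate the problem in the arithmetical hierarchy. Pseudorandomness is defined with three alternating quantifiers, and we show that none of them can be eliminated, even for circuits that use only XOR and a block cipher under a single key.

The proof has two stages. First we build circuits whose inputs name the edges of a large graph, so that forging an output is as hard as finding a cycle. Then we make this graph simulate a machine. A cycle closes only if the machine produces a number $n$ and a certain list of $n+3$ random blocks contains a linear dependency. For blocks of $\lambda$ bits, this is feasible when $n\geq 2\lambda$ and infeasible when $n\leq\sqrt\lambda$. Security is therefore governed by the time the machine needs to produce large numbers.

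For (Q2), we view two executions of a circuit with equal outputs as a system of linear constraints, disregarding the order of evaluation. A collision can be found exactly when, after merging some oracle calls, the constraints can be evaluated in \emph{some} order without forcing the inputs to agree. The choice of calls to merge makes the problem hard.

\subsection{Plan of the Paper and Original Contributions}

\S~\ref{sec:circuits} fixes the model. \S~\ref{sec:cycles} reduces pseudorandomness to a game on graphs, and \S~\ref{sec:machines} encodes machines in that game. \S~\ref{sec:collisions} treats hash functions and depends only on \S~\ref{sec:circuits}.

\begin{center}
\begin{tabular}{p{10.3cm}|l}
\hline
Pseudorandomness and unforgeability are $\Pi^0_3$-complete & Theorem~\ref{th:main}\\
Constant-query attacks do not account for all insecurity & Corollary~\ref{cor:gaps}\\
Characterisation of collision and second-preimage resistance & Theorem~\ref{th:patterns}\\
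Collision resistance is coNP-complete & Theorem~\ref{th:conp}\\
\hline
\end{tabular}
\end{center}

\subsection{Related Work}

Besides~\cite{CR16,MSR19}, exact criteria in Linicrypt were obtained by Hollenberg, Rosulek and Roy~\cite{HRR22} for a class of block cipher modes, and by Javar and Kapron~\cite{JK24}, who carry the analysis of~\cite{MSR19} to ideal ciphers. Other automated methods rest on sufficient conditions for security, for instance those of Malozemoff, Katz and Green~\cite{MKG14}, of Meadows~\cite{Mea21}, and of Ambrona, Farshim and Harasser~\cite{AFH24}. By Theorem~\ref{th:main}, no effectively checkable sufficient condition covers all pseudorandom circuits.

The closest negative result is due to Lin et al.~\cite{Lin21}, building on K\"usters and Truderung~\cite{KT07}. They prove that \emph{symbolic} security is undecidable for recursively defined modes of operation, which process unboundedly many blocks in a session. Our circuits have no recursion and no state, and their input length is fixed. We also treat the probabilistic notion of security itself. The distinction matters: symbolic attacks are finite objects and can be enumerated, whereas insecure circuits cannot.

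Several ingredients are borrowed. Attacking a XOR of random blocks by Gaussian elimination is due to Bellare and Micciancio~\cite{BM97}; related obstacles to the symbolic treatment of XOR in protocols appear in~\cite{BP05,Unr10}. Making a computation reversible by recording its history goes back to Lecerf and to Bennett~\cite{Ben73}. The independence of sums of random values along the edges of a forest is a standard tool, see e.g.~\cite{AV96}.

The patterns of \S~\ref{sec:collisions} generalise the collision structures of~\cite{MSR19}. We recall the idea of merging oracle constraints from unpublished student work of F.~Semmel, which we could not consult. We know of no published proof of the general characterisation or of its hardness.

\subsection{Prerequisites and Notation}

We assume the basics of provable security and of the arithmetical hierarchy~\cite{Soa87}. Completeness refers to many-one reductions. We fix a finite field $K$ and, for $\lambda\geq1$, write $B=K^\lambda$ for the set of \emph{blocks} and $N=|B|$. When $K=\F_2$, addition is written $\oplus$. As usual in Linicrypt, adversaries are limited only in their number $q$ of queries, so we may take them to be deterministic. Constants in $O(\cdot)$ may depend on the circuit or machine under discussion, but not on $\lambda$ or $q\geq 1$. In a multigraph, loops and pairs of parallel edges count as cycles.

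\section{Circuits and their Security}\label{sec:circuits}

\begin{definition}
A \emph{circuit} with $k$ inputs and $n$ calls has variables $v_1,\dots,v_{k+n}$, of which the first $k$ are the inputs. For $1\leq i\leq n$ it has an instruction
\[ v_{k+i}:=H_i(\ell_{i,1},\dots,\ell_{i,r_i}), \]
where $H_i$ is an oracle symbol of arity $r_i$ and the $\ell_{i,j}$ are $K$-linear forms in the earlier variables. Its outputs are $K$-linear forms in all the variables. Symbols may be repeated.

A \emph{cipher circuit} is a circuit over $\F_2$ with one output and with a single oracle symbol $E$, which is unary.
\end{definition}

Oracle symbols correspond to the nonces of~\cite{CR16,MSR19}. Once each symbol of arity $r$ is interpreted as a function $B^r\to B$, the circuit computes a function on $B^k$.

For a cipher circuit $P$, let $E$ be a uniformly random permutation of $B$, to which the adversary has no direct access. Then $\Adv{prf}_P(\lambda,q)$ is the largest advantage with which $q$ queries distinguish $P$ from a uniformly random function $B^k\to B$. Similarly, $\Adv{mac}_P(\lambda,q)$ is the largest probability of producing, after $q$ queries, a pair $(x,P(x))$ where $x$ was not queried. Checking a forgery with one further query gives
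\begin{equation}\label{eq:macprf}
\Adv{mac}_P(\lambda,q)\leq\Adv{prf}_P(\lambda,q+1)+1/N .
\end{equation}

For a circuit $P$ used as a hash function, the symbols denote independent uniformly random functions, and the adversary queries these. Then $\Adv{cr}_P(\lambda,q)$ is the largest probability of finding $x\neq x'$ with $P(x)=P(x')$. The quantity $\Adv{spr}_P(\lambda,q)$ is defined likewise, except that $x$ is chosen uniformly and handed to the adversary.

\begin{definition}
$P$ is \emph{pseudorandom}, \emph{unforgeable}, \emph{collision resistant} or \emph{second-preimage resistant} when the corresponding advantage satisfies
\begin{equation}\label{eq:secure}
\forall c\ \exists\lambda_0\ \forall\lambda\geq\lambda_0:\quad \mathsf{Adv}_P(\lambda,\lambda^c)\leq\lambda^{-c}.
\end{equation}
\end{definition}

We can now state the main result. The next two sections contain its proof, and in both $K=\F_2$.

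\begin{theorem}\label{th:main}
There is a constant $k$ such that the set of pseudorandom cipher circuits with $k$ inputs and the set of unforgeable cipher circuits with $k$ inputs are both $\Pi^0_3$-complete.
\end{theorem}

\section{Pseudorandomness I: Forgeries are Cycles}\label{sec:cycles}

\subsection{Overview}

Consider $G(x)\oplus G'(y)$, with $G$ and $G'$ secret random functions. A query $(x,y)$ is an edge of a complete bipartite graph. The answers along a cycle sum to zero, while the answers on a forest are independent. This section produces a cipher circuit that behaves in the same way for any graph described by finitely many rules.

\begin{definition}
A \emph{rule system} $\RS$ consists of a width $d\geq2$, a finite set $S$ of states, unary oracle symbols $f_1,\dots,f_m$, and $R$ rules. Rule $r$ is a pair of maps
\[ \src_r,\ \tgt_r\colon B^d\to S\times B^d . \]
Each map has a constant first component, and its other components are computed by a circuit over $f_1,\dots,f_m$.

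Given functions $f_1,\dots,f_m$, the \emph{graph} of $\RS$ has vertex set $S\times B^d$. For every rule $r$ and every $x\in B^d$ it has an edge $(r,x)$, joining $\src_r(x)$ to $\tgt_r(x)$.

In the \emph{cycle game}, the $f_j$ are independent uniformly random functions. The adversary makes at most $q$ queries to them and outputs at most $q$ edges. It wins if these edges contain a cycle, orientation being ignored. We write $\Adv{cyc}_\RS(\lambda,q)$ for the largest probability of winning.
\end{definition}

\begin{proposition}\label{prop:compile}
From $\RS$ one can compute a cipher circuit $P$ with $R+d$ inputs such that, for some constant $c$,
\begin{enumerate}[(a)]
\item $\Adv{prf}_P(\lambda,q)\leq\Adv{cyc}_\RS(\lambda,q)+O(q^2/N)$;
\item $\Adv{mac}_P(\lambda,cq)\geq\Adv{cyc}_\RS(\lambda,q)-O(q^2/N)$.
\end{enumerate}
\end{proposition}

\subsection{Many Oracles from One}

We first recall the security theorem for CBC-MAC.

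\begin{lemma}[\cite{BKR00}]\label{lem:cbc}
Fix $L$, and let $E$ be a uniformly random permutation or function on $B$. Then $q$ queries distinguish
\[ (x_1,\dots,x_L)\mapsto E(\cdots E(E(x_1)\oplus x_2)\cdots\oplus x_L) \]
from a uniformly random function $B^L\to B$ with advantage $O(L^2q^2/N)$.
\end{lemma}

Circuits contain no constants other than $0$, so tags for domain separation have to be computed. Given $\Phi\colon B^L\to B$ with $L\geq2$, put $\tau_0=0$ and $\tau_j=\Phi(0,\tau_{j-1},0,\dots,0)$. For $j\geq1$, the $j$th \emph{slice} of $\Phi$, of any prescribed arity less than $L$, is the function
\[ u\mapsto\Phi(\tau_j,u,0,\dots,0). \]

\begin{lemma}\label{lem:slices}
Let $\Phi$ be uniformly random. Up to statistical distance $m^2/N$, its first $m$ slices are independent uniformly random functions. Conversely, given $m$ such functions, one can simulate a uniformly random $\Phi$ having them as slices, up to the same distance. Each query to $\Phi$ costs at most one query to the given functions.
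\end{lemma}
\begin{proof}
While $\tau_0,\dots,\tau_{j-1}$ are distinct, $\tau_j$ is a fresh uniform block. So $\tau_0,\dots,\tau_m$ are distinct except with probability at most $m^2/N$. The tags depend only on the values of $\Phi$ at points with first coordinate $0$. Fix those values, and suppose that the tags are distinct. The slices then read disjoint parts of the remaining table, which is uniform. For the converse, sample the values with first coordinate $0$, answer from the given functions on the slices, and sample all other values independently.
\end{proof}

\subsection{The Circuit of a Rule System}

We begin with a circuit $F$ that uses several secret oracles: $C$ of arity $d$, an oracle $G_p$ of arity $d+1$ for each $p\in S$, and an oracle $J_{ij}$ of arity $R+d+2$ for each $1\leq i<j\leq R$. The functions $f_1,\dots,f_m$ in the rules are taken to be the first $m$ unary slices of $C$. For a block $\sigma$ and a vertex $(p,y)$, let
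\[ D(\sigma,(p,y))=G_p(\sigma,y)\oplus G_p(0,y). \]
The inputs of $F$ are \emph{selectors} $s=(s_1,\dots,s_R)\in B^R$ and \emph{data} $x\in B^d$. Its output is
\begin{align*}
F(s,x)={}& C(x)\ \oplus\ \bigoplus_{r=1}^R\Big(D(s_r,\src_r(x))\oplus D(s_r,\tgt_r(x))\Big)\\
&\oplus\ \bigoplus_{i<j}\Big(J_{ij}(s_i,s_j,s,x)\oplus J_{ij}(s_i,0,s,x)\oplus J_{ij}(0,s_j,s,x)\oplus J_{ij}(0,0,s,x)\Big).
\end{align*}
The summand for $r$ vanishes if $s_r=0$. The summand for $i<j$ vanishes if $s_i=0$ or $s_j=0$. Hence there are three kinds of query.
\begin{itemize}
\item A \emph{plain query} has $s=0$. Its answer is $C(x)$.
\item An \emph{edge query} has exactly one non-zero selector, say $s_r=\sigma$. We say that it \emph{names} the edge $(r,x)$. Its answer is
\begin{equation}\label{eq:edge}
C(x)\oplus D(\sigma,\src_r(x))\oplus D(\sigma,\tgt_r(x)).
\end{equation}
\item A \emph{mixed query} has $s_i\neq0$ and $s_j\neq0$ for some $i<j$. Its answer involves the table entry $J_{ij}(s_i,s_j,s,x)$ exactly once, and no other query involves that entry.
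\end{itemize}

The cipher circuit $P$ is obtained from $F$ by implementing $C$, the $G_p$ and the $J_{ij}$ as distinct slices of the CBC-MAC of $E$ on $L=R+d+3$ blocks.

\begin{proof}[Proof of Proposition~\ref{prop:compile}]
One evaluation of $P$ uses $O(1)$ evaluations of CBC-MAC. By Lemmas~\ref{lem:cbc} and~\ref{lem:slices}, at a cost of $O(q^2/N)$ in either experiment we may replace $P$ by $F$ with independent uniformly random oracles.

(a) Fix a distinguisher that never repeats a query. In the ideal experiment it queries a uniformly random function $\rho$, and there we \emph{define} $C(x)=\rho(0,x)$. In both experiments $C$ is uniform and determines the graph of $\RS$. Call a pair consisting of $C$ and a transcript \emph{good} if the edges named in the transcript form a forest.

Take a good pair whose transcript agrees with the distinguisher's strategy and whose plain queries are answered according to $C$. Let $t$ be its number of edge and mixed queries. Conditionally on $C$, the transcript has probability $N^{-t}$ in the ideal experiment.

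The same holds in the real experiment. The functions $D(\sigma,\cdot)$, for $\sigma\neq0$, are independent uniformly random functions on the vertices. Edge queries with the same $\sigma$ name distinct edges of a forest, and the incidence vectors of such edges are linearly independent over $\F_2$. By~\eqref{eq:edge}, the values of $F$ on the edge queries are thus independent and uniform. If we also fix the $G_p$, the values on the mixed queries are independent and uniform, because each has a private table entry.

So every good pair has the same probability in the two experiments. The advantage is therefore at most the probability that the ideal experiment produces a pair which is not good. An adversary in the cycle game can simulate that experiment: it answers plain queries using Lemma~\ref{lem:slices}, answers the other queries with fresh uniform blocks, and outputs the edges that were named. This bounds the probability by $\Adv{cyc}_\RS(\lambda,q)+O(1/N)$.

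(b) Plain queries give the forger access to $C$, and hence to its slices. By Lemma~\ref{lem:slices} it can run an optimal adversary for the cycle game, with loss $O(1/N)$. Another $O(q)$ plain queries reveal the endpoints of the resulting edges. Suppose that these contain a cycle, with distinct edges $(r_1,x_1),\dots,(r_l,x_l)$. Fix $\sigma\neq0$, and let $\mu_i$ be the edge query that names $(r_i,x_i)$ with selector $\sigma$. Every vertex of the cycle occurs twice as an endpoint, so~\eqref{eq:edge} gives
\[ \bigoplus_{i=1}^{l}\big(F(\mu_i)\oplus F(0,x_i)\big)=0 . \]
The forger queries all the inputs in this equation except $\mu_l$, and solves for $F(\mu_l)$.
\end{proof}

\section{Pseudorandomness II: Cycles are Computations}\label{sec:machines}

\subsection{Overview}

We now associate a rule system with a machine. A stack is stored in one block, and a letter is pushed by applying a random function. A circuit cannot invert that function. It does not need to, because a rule can pop a letter by pushing it in the \emph{source} of its edges.

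\begin{definition}
A \emph{machine} $M$ has finitely many states, including an initial state $\iota$ and a final state $\varphi$, and a finite stack alphabet containing the letter $1$. It has finitely many transitions $t=(p,u,v\to p',u',v')$, where $p\neq\varphi$ and $p'$ are states and $u,v,u',v'$ are words. The transition $t$ takes any configuration $(p,uY,vZ)$ to $(p',u'Y,v'Z)$.

Fix an input word $e$. Let $T(n)$ be the least length of a run from $(\iota,e,\varepsilon)$ to $(\varphi,1^n,\varepsilon)$, or $\infty$ if there is none. We call $(M,e)$ \emph{slow} if, for every $c$, we have $T(n)\geq n^c$ for all but finitely many $n$.
\end{definition}

These are nondeterministic two-stack machines. They simulate nondeterministic Turing machines with polynomial overhead.

\subsection{The Rule System of a Machine}

The \emph{instructions} are the transitions of $M$ together with two new symbols $\mathsf S$ and $\mathsf A$. The \emph{letters} are the stack letters, the instructions and a bottom marker $\#$, all taken to be distinct. The rule system $\RS(M,e)$ has an oracle $f_\alpha$ for each letter $\alpha$, and one more oracle $g$. For a word $u=\alpha_1\cdots\alpha_l$ and a block $b$, we abbreviate $f_{\alpha_1}(\cdots f_{\alpha_l}(b)\cdots)$ as $ub$.

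The states are those of $M$ and a new state $\back$. The width is $5$. We call the five blocks of a vertex its \emph{program}, \emph{history}, \emph{first stack}, \emph{second stack} and \emph{accumulator}. Each rule is displayed as $\src(x)\to\tgt(x)$, where $x=(w,h,y,z,a)$.
\[
\begin{array}{lrcl}
\text{start:}&(\back;\ w,\ \#h,\ \#y,\ \#z,\ \#a)&\to&(\iota;\ w,\ \#h,\ e\#y,\ \#z,\ \#a)\\[2pt]
\text{step } t\text{:}&(p;\ tw,\ h,\ uy,\ vz,\ a)&\to&(p';\ w,\ th,\ u'y,\ v'z,\ a)\\[2pt]
\text{skip:}&(\varphi;\ \mathsf Sw,\ h,\ 1y,\ z,\ a)&\to&(\varphi;\ w,\ \mathsf Sh,\ y,\ z,\ a)\\[2pt]
\text{add:}&(\varphi;\ \mathsf Aw,\ h,\ 1y,\ z,\ a)&\to&(\varphi;\ w,\ \mathsf Ah,\ y,\ z,\ a\oplus g(1y))\\[2pt]
\text{end:}&(\varphi;\ \#w,\ h,\ \#y,\ \#z,\ (\#a)\oplus g(\#y))&\to&(\back;\ \#w,\ h,\ \#y,\ \#z,\ \#a)\\[2pt]
\text{rewind }\alpha\text{:}&(\back;\ w,\ \alpha h,\ y,\ z,\ a)&\to&(\back;\ \alpha w,\ h,\ y,\ z,\ a)
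\end{array}
\]
There is a step rule for each transition $t=(p,u,v\to p',u',v')$ and a rewind rule for each instruction $\alpha$. The number of rules does not depend on $e$. In the next two lemmas, $\RS$ stands for $\RS(M,e)$.

\begin{lemma}\label{lem:attack}
There is a constant $c$ such that, whenever $n\geq2\lambda$ and $T(n)$ is finite,
\[ \Adv{cyc}_{\RS}\big(\lambda,\ c\,(T(n)+n)\big)\geq1-(n^2+1)/N . \]
\end{lemma}
\begin{proof}
For a word $u$, let $\code u$ be the block $u\#0$. The adversary computes $y_j=\code{1^j}$ and $g(y_j)$ for $0\leq j\leq n$. The $y_j$ are distinct except with probability at most $n^2/N$, and then the $g(y_j)$ are independent and uniform. By a union bound over hyperplanes, $g(y_1),\dots,g(y_n)$ fail to span $B$ with probability at most $2^{\lambda-n}\leq1/N$. Otherwise the adversary finds $I\subseteq\{1,\dots,n\}$ with
\[ \bigoplus_{j\in I}g(y_j)=g(y_0). \]

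Let $t_1,\dots,t_{T(n)}$ be the transitions of a run from $(\iota,e,\varepsilon)$ to $(\varphi,1^n,\varepsilon)$. Put $\pi=t_1\cdots t_{T(n)}\beta_n\cdots\beta_1$, where $\beta_j$ is $\mathsf A$ if $j\in I$ and $\mathsf S$ otherwise. From the vertex
\[ (\back;\ \code\pi,\ \code\varepsilon,\ \code\varepsilon,\ \code\varepsilon,\ \code\varepsilon) \]
follow a start edge, and then one edge for each instruction of $\pi$. This leads to
\[ (\varphi;\ \code\varepsilon,\ \code{\pi^{\mathrm{rev}}},\ \code\varepsilon,\ \code\varepsilon,\ \code\varepsilon\oplus g(y_0)), \]
where $\pi^{\mathrm{rev}}$ is the reversal of $\pi$. This vertex is the source of an end edge, after which $|\pi|$ rewind edges return to the first vertex. We have a closed directed walk of length $2|\pi|+2$, and such a walk contains a cycle. Computing its edges takes $O(|\pi|)$ queries.
\end{proof}

For the converse, let $\nu(q)$ be the largest $n\leq q$ with $T(n)\leq q$, or $0$ if there is none.

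\begin{lemma}\label{lem:secure}
There is a constant $c$ such that $\Adv{cyc}_{\RS}(\lambda,q)\leq(cq)^{\nu(q)+3}/N$ for all $\lambda$ and $q$.
\end{lemma}
\begin{proof}
Let $\Delta$ be the set of edges that the adversary outputs. Extend the game by making all the oracle queries needed to compute their endpoints. In total there are at most $Q=O(q)$ distinct queries. Their answers, listed in the order in which they are first asked, are independent uniform blocks. Consider two events.
\begin{enumerate}[(E1)]
\item The answer to some query to a letter oracle equals its own argument, or the argument or answer of an earlier query to a letter oracle.
\item The answers to some non-empty set of at most $\nu(q)+3$ distinct queries sum to zero.
\end{enumerate}
Their probabilities are at most $Q^2/N$ and $Q^{\nu(q)+3}/N$. It suffices to show that, if $\Delta$ contains a cycle and (E1) does not occur, then (E2) occurs.

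\emph{Blocks encode words.} As (E1) does not occur, each block answers at most one of the queries made to letter oracles. Moreover, if the argument of such a query is itself an answer, then it answers an earlier query. So the following recursion is well founded. Put $\word(b)=\alpha\,\word(b')$ if the query $f_\alpha(b')$ was made and returned $b$. Put $\word(b)=\varepsilon$ if there is no such query. In the first case $b$ determines both $\alpha$ and $b'$, and we call $\alpha$ the \emph{head} of $b$.

\emph{The cycle is directed.} We claim that an edge of $\Delta$ is determined by its source. Its rule can be read from the head of the history if the state is $\back$, and from the head of the program otherwise. The blocks $w,h,y,z,a$ are then recovered by removing the letters prescribed by the rule. For an end edge one first cancels $g(\#y)$, which is determined by the first stack.

An edge of $\Delta$ is also determined by its target. Here the rule is read from the head of the program if the state is $\back$, and from the head of the history otherwise. The blocks are recovered as before, cancelling $g(1y)$ for an add edge.

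Thus every vertex has at most one outgoing and one incoming edge in $\Delta$. It follows that the cycle is a directed cycle.

\emph{The cycle contains a run.} Suppose that it has no start edge. The state $\back$ can be left only by a start edge, so the cycle has no end edge either. Then it consists only of rewind edges, which lengthen the word of the program, or only of step, skip and add edges, which shorten it. Both are impossible.

So we may take the segment of the cycle from a start edge to the next end edge. No transition leaves $\varphi$. Hence between these two edges there are some step edges, followed by some number $n$ of skip and add edges.

After the start edge, the words of the two stacks begin with $e\#$ and with $\#$. Step edges push and pop only stack letters of $M$. Therefore the state and the parts of these two words before the first $\#$ follow a run of $M$ from $(\iota,e,\varepsilon)$. The next $n$ edges each pop a $1$ from the first stack, and the end edge requires both stacks to have head $\#$. So the run finishes in $(\varphi,1^n,\varepsilon)$. The cycle has at most $q$ edges, whence $n\leq q$ and $T(n)\leq q$. Thus $n\leq\nu(q)$.

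\emph{The run yields a dependency.} Let $b_n,\dots,b_1$ be the first stacks at the sources of the $n$ skip and add edges, and let $b_0$ be the first stack at the source of the end edge. Their words have different lengths, so these blocks are distinct. Let $I$ be the set of indices belonging to add edges. Following the accumulator along the segment gives
\[ f_\#(a)\oplus\bigoplus_{j\in I}g(b_j)=f_\#(a')\oplus g(b_0) \]
for some blocks $a$ and $a'$. If $a=a'$, cancel the two terms $f_\#(a)$. What remains is a vanishing sum of the answers to at most $n+3$ distinct queries. It is non-empty, since it includes $g(b_0)$. So (E2) occurs.
\end{proof}

\begin{proposition}\label{prop:slow}
Let $P$ be the cipher circuit of $\RS(M,e)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $(M,e)$ is slow;
\item $P$ is pseudorandom;
\item $P$ is unforgeable.
\end{enumerate}
\end{proposition}
\begin{proof}
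Assume (i), fix $c\geq1$ and put $q=\lambda^c$. All but finitely many $n$ satisfy $T(n)\geq n^{2c}$, so $\nu(q)\leq\sqrt\lambda$ for large $\lambda$. By Proposition~\ref{prop:compile}(a) and Lemma~\ref{lem:secure},
\[ \Adv{prf}_P(\lambda,\lambda^c)\leq2^{O(\sqrt\lambda\log\lambda)-\lambda}. \]
This gives (ii). By~\eqref{eq:macprf}, (ii) implies (iii).

Suppose that (i) fails. Then there are $c$ and infinitely many $n$ with $T(n)<n^c$. For such $n$, put $\lambda=\lfloor n/2\rfloor$. Lemma~\ref{lem:attack} and Proposition~\ref{prop:compile}(b) give a forger that makes $O(\lambda^{c+1})$ queries and whose success probability tends to $1$. So (iii) fails.
\end{proof}

\subsection{The Completeness Theorem}

It remains to show that slowness is hard for one fixed machine.

\begin{lemma}\label{lem:pi3}
For every $\Pi^0_3$ set $A$ of binary words there is a machine $M$ such that $(M,e)$ is slow if and only if $e\in A$.
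\end{lemma}
\begin{proof}
Let $W_0,W_1,\dots$ be the standard list of recursively enumerable sets. The set $\{i\mid W_i\text{ is finite}\}$ is $\Sigma^0_2$-complete~\cite[Ch.~IV]{Soa87}. So there is a computable function $i(e,c)$ such that $e\in A$ exactly when $W_{i(e,c)}$ is finite for all $c\geq1$.

On input $e$, the machine guesses $c\geq1$ and $n\geq2$ in unary and computes $i(e,c)$. It runs the enumeration of $W_{i(e,c)}$ for $n$ steps, and blocks unless a new element appears at step $n$. It then spends at least $n^c$ steps counting, and finishes in $(\varphi,1^n,\varepsilon)$. For fixed $e$ and $c$, a successful run has length polynomial in $n$.

Suppose $e\in A$, and fix $c_0$. Only finitely many $n$ are produced by runs with $c<c_0$, and every other $n$ has $T(n)\geq n^{c_0}$. So $(M,e)$ is slow. If instead some $W_{i(e,c)}$ is infinite, then the runs with this $c$ produce infinitely many $n$ in polynomial time. So $(M,e)$ is not slow.
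\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For given $P$, $\lambda$ and $q$, there are finitely many oracles and finitely many deterministic strategies. Both advantages are therefore computable rational numbers, and~\eqref{eq:secure} is a $\Pi^0_3$ condition.

For hardness, apply Lemma~\ref{lem:pi3} to a $\Pi^0_3$-complete set $A$, and send $e$ to the cipher circuit of $\RS(M,e)$. Its number $k=R+5$ of inputs does not depend on $e$. By Proposition~\ref{prop:slow}, this map reduces $A$ to both problems.
\end{proof}

\begin{remark}
Lemma~\ref{lem:cbc} is our only use of the distribution of $E$, so the theorem also holds when $E$ is a random function. It then holds for keyed Linicrypt programs, where $E(b)=H(\kappa,b)$ for a public random oracle $H$ and a secret uniform block $\kappa$. Indeed, until the adversary queries $H$ with first argument $\kappa$, its view is that of the experiment with a secret random $E$. With $q$ queries this happens with probability at most $q/N$.
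\end{remark}

The construction says more than the theorem records. Undecidability persists when secure and insecure circuits are as far apart as one usually sees in practice, and there are also circuits in between.

\begin{corollary}\label{cor:gaps}~
\begin{enumerate}[(a)]
\item No algorithm separates the cipher circuits with $\Adv{prf}_P(\lambda,q)=O(q^2/N)$ from those that can be forged with $O(1)$ queries and probability $1-O(1/N)$.
\item Some cipher circuit has $\Adv{prf}_P(\lambda,q)=O(1/N)$ for every fixed $q$, the constant now depending on $q$, and yet can be forged with $O(\lambda)$ queries and probability $1-o(1)$.
\item Some pseudorandom cipher circuit can be forged with $\lambda^{O(\log\lambda)}$ queries and probability $1-o(1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Choose $M$ such that $T(0)$ is finite exactly when $e$ lies in the halting set. Delete the skip and add rules, and delete the term $g(\#y)$ from the end rule. If $T(0)$ is finite, the walk in the proof of Lemma~\ref{lem:attack}, with $n=0$, is always closed. Otherwise, the proof of Lemma~\ref{lem:secure} shows that a cycle forces (E1), so $\Adv{cyc}(\lambda,q)=O(q^2/N)$. Now apply Proposition~\ref{prop:compile}.

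(b) Let $M$ push any number of $1$s and then stop, with $e=\varepsilon$. Then $T(n)=n+1$. Apply Proposition~\ref{prop:compile} together with Lemma~\ref{lem:secure}, and with Lemma~\ref{lem:attack} for $n=2\lambda$.

(c) Let $M$ guess $n\geq 2$ and count to $n^{\lceil\log_2 n\rceil}$ before producing $1^n$. It is slow, and $T(n)=n^{O(\log n)}$. Apply Proposition~\ref{prop:slow}, and obtain the forger as in (b).
\end{proof}

\section{Collision Resistance}\label{sec:collisions}

\subsection{Overview}

A forgery may combine arbitrarily many evaluations of a circuit, but a collision involves only two. This is why (Q2) has a finite answer. In this section $K$ is any finite field. Theorem~\ref{th:patterns} holds for each $\lambda$, so taking $\lambda=1$ covers programs with arbitrary coefficients in a large field.

\begin{example}[cf.~\cite{MSR19}]
The circuit $P(x,y)=H(H(x))-H(y)$ outputs $0$ whenever $y=H(x)$, so collisions are easy to find. The attack makes two different calls of one execution ask the same query. This cannot happen with distinct nonces.
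\end{example}

We must therefore allow all possible coincidences among the calls of two executions.

\subsection{Solvable Patterns}

Let $P$ have $k$ inputs and $n$ calls. Take two copies of $P$ on disjoint variables, and let $V=K^{2(k+n)}$ have these variables as coordinates. Each of the $2n$ calls $\gamma$ has a symbol, a tuple $\ar_\gamma$ of linear forms on $V$ giving its arguments, and a form $\an_\gamma$ giving its answer. Linear forms on $V$ also act on assignments of blocks to the variables, that is, on $V\otimes_K B$.

Let $X$ be the list of forms whose values are imposed on the adversary. For collisions, $X$ is empty. For second preimages, $X$ consists of the inputs of the first copy.

\begin{definition}
A \emph{pattern} is an ordered partition $(\Gamma_1,\dots,\Gamma_m)$ of the $2n$ calls, in which the calls of each class have the same symbol. Its \emph{space} $U\subseteq V$ is defined by the following equations: the two copies have equal outputs, and $\ar_\gamma=\ar_{\gamma'}$ and $\an_\gamma=\an_{\gamma'}$ whenever $\gamma$ and $\gamma'$ are in the same class. Write $\ar_i$ and $\an_i$ for the common restrictions to $U$ of the forms of $\Gamma_i$.

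The pattern is \emph{solvable} if the following hold, all forms being restricted to $U$.
\begin{enumerate}[(S1)]
\item The forms in $X$ are linearly independent. For every $i$, the form $\an_i$ is outside the span of $X$, the components of $\ar_1,\dots,\ar_i$, and $\an_1,\dots,\an_{i-1}$.
\item If $i\neq j$ and $\Gamma_i,\Gamma_j$ have the same symbol, then $\ar_i\neq\ar_j$.
\item The input tuples of the two copies are different.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:patterns}
Let $\mathsf{Adv}_P$ be $\Adv{cr}_P$ or $\Adv{spr}_P$, according to the choice of $X$.
\begin{enumerate}[(a)]
\item If $P$ has a solvable pattern, then $\mathsf{Adv}_P(\lambda,2n)\geq1-(2n^2+1)/N$.
\item Otherwise, $\mathsf{Adv}_P(\lambda,q)\leq(q+2n)^{2n}/N$ for all $q$.
\end{enumerate}
In particular, $P$ has the corresponding resistance property if and only if it has no solvable pattern.
\end{theorem}
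\begin{proof}
(a) Go through the list $X,\ar_1,\an_1,\dots,\ar_m,\an_m$, keeping each form that is independent of the previous ones, and extend the result to a basis of the dual of $U$. By (S1), this basis contains $X$ and every $\an_i$. The components of $\ar_i$ are combinations of basis elements that precede $\an_i$.

The adversary assigns blocks to the basis elements in order. The forms in $X$ receive the challenge. The form $\an_i$ receives the answer of the oracle of $\Gamma_i$ at the value of $\ar_i$, which is already determined. Every other basis element receives a fresh uniform block. This defines $v\in U\otimes_K B$ using $m\leq2n$ queries. The assignment $v$ satisfies the instructions of both copies, so it describes two executions of $P$, and their outputs agree.

Compare this with the experiment in which each $\an_i$ also receives a fresh uniform block. The two experiments can be coupled so as to agree unless a query is repeated. In the second one, $v$ is uniform in $U\otimes_K B$, so a non-zero form vanishes on $v$ with probability $1/N$. By (S2) and (S3), the probability that a query is repeated or that the inputs agree is at most $\big(\binom m2+1\big)/N\leq(2n^2+1)/N$.

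(b) When the adversary stops, evaluate $P$ on the two inputs. There are now at most $q+2n$ distinct queries, which we number in order of first occurrence. Let $\theta$ send each of the $2n$ calls to the number of the query that it makes. The non-empty fibres of $\theta$, in increasing order, form a pattern.

Suppose that the adversary has succeeded. Then the assignment $v$ given by the two executions lies in $U\otimes_K B$, and its values witness (S2) and (S3). So (S1) fails.

For each possible map $\theta$ whose pattern violates (S1), fix in advance one linear relation on $U$ that witnesses the violation. If it is a relation among the forms in $X$, then the uniform challenge satisfies it with probability $1/N$. Otherwise it expresses some $\an_i$ in terms of $X$, of $\ar_1,\dots,\ar_i$ and of $\an_1,\dots,\an_{i-1}$. It then prescribes the answer to one particular query as a fixed function of the challenge, the arguments of that query, and the earlier queries and answers. That answer is a fresh uniform block, so the prescription is met with probability at most $1/N$. There are at most $(q+2n)^{2n}$ maps $\theta$, and a union bound finishes the proof.
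\end{proof}

\subsection{The Complexity of Collision Resistance}

\begin{theorem}\label{th:conp}
For every finite field $K$, collision resistance of circuits over $K$ is coNP-complete.
\end{theorem}
\begin{proof}
A pattern has polynomial size, and its solvability can be tested by Gaussian elimination. So the problem is in coNP by Theorem~\ref{th:patterns}.

For hardness, take a 3-CNF formula $\psi$ with $M$ clauses, each on three distinct variables. We construct a circuit $P$ that is collision resistant if and only if $\psi$ is unsatisfiable.

The inputs are a block $z$, a block $x_i$ for each variable, and six triples of blocks $y_{j,1},\dots,y_{j,6}$ for each clause $j$. The circuit first computes $\tau=H_0(0)$. The blocks $0$ and $\tau$ will stand for false and true. Let $y_{j,7}$ be the triple of those $x_i$ whose variables occur in clause $j$, and let $\sigma_{j,1},\dots,\sigma_{j,7}\in\{0,\tau\}^3$ encode the seven assignments that satisfy this clause. The outputs are all the inputs except $z$, together with
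\[ O_j=\sum_{l=1}^7H_j(z,y_{j,l})-\sum_{l=1}^7H_j(z,\sigma_{j,l})\qquad(1\leq j\leq M). \]

Suppose that $\psi$ is satisfiable. The adversary learns $\tau$ and sets the $x_i$ according to a satisfying assignment. Then $y_{j,7}$ is one of the $\sigma_{j,l}$, and the adversary lets $y_{j,1},\dots,y_{j,6}$ be the other six. Every $O_j$ is now $0$, whatever $z$ is. Two values of $z$ give a collision.

Suppose that $\psi$ is unsatisfiable and that $\tau\neq0$, which fails with probability only $1/N$. The two inputs of a collision differ only in their first blocks $z\neq z'$. Declare variable $i$ true when $x_i=\tau$. This assignment falsifies some clause $j$, so $y_{j,7}$ is none of the $\sigma_{j,l}$. The seven triples $\sigma_{j,l}$ are distinct, so one of them, say $\sigma$, also differs from $y_{j,1},\dots,y_{j,6}$.

Equality of the two values of $O_j$ is a relation among $28$ oracle calls, in which the query $H_j(z,\sigma)$ occurs exactly once. It is therefore a non-trivial linear relation among the answers to distinct queries. Number the queries as in the previous proof, with $n$ the number of calls of $P$. The relation is determined by the list of the $28$ query numbers, and each fixed non-trivial relation holds with probability at most $1/N$. Hence
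\[ \Adv{cr}_P(\lambda,q)\leq\big(1+(q+2n)^{28}\big)/N , \]
and $P$ is collision resistant.
\end{proof}

\section{Conclusions and Future Directions}

For collision resistance, linear algebra gives a complete answer, and every insecure circuit has an attack with a constant number of queries. For pseudorandomness, both statements fail. Automatic verification of that property must either be incomplete or be restricted to a class of circuits. Our theorem concerns security as the block length grows; for one fixed block length, all these questions are finite.

\paragraph{Distinct nonces}
The circuits of \S~\ref{sec:cycles} call the same oracle many times. We do not know whether pseudorandomness is decidable for circuits with several outputs in which every call has its own oracle. This class includes Feistel networks with independent round functions.

\paragraph{Permutations}
Our circuits are not designed to be invertible. It remains to see whether Theorem~\ref{th:main} extends to pseudorandom permutations.

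\paragraph{Concrete security}
The exponent $2n$ in Theorem~\ref{th:patterns} comes from a crude union bound. It would be useful to compute, from a given circuit, the exponent of the best collision attack.

\end{document}
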